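# Exact Inference After Matching in Any Block Design: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses for matched observational studies treat the matched sets as fixed, although the sets are computed from the observed treatments. We show that after optimal matching, standard tests can reject a true null hypothesis with probability tending to one at every value of the sensitivity parameter. Call a matching procedure *invariant* if the distribution of treatment used by these tests is the true conditional distribution given its output. We determine how closely an invariant procedure can match, for all designs with finitely many treatment levels and bounded block sizes, subject to a divisibility condition. With $N$ units and $d$ covariates, the best worst-case average distance has order $\min\{1,(\eta^2N)^{-1/d}\}$, where $\eta$ is the distance of the propensities from the boundary of a cone determined by the design. One algorithm attains this rate without knowing $\eta$. On the boundary, as in pair matching at propensity $1/2$, no invariant procedure beats random matching by more than a constant factor. For pairs and for fixed numbers of controls, with propensities bounded below the threshold, the algorithm is within a constant factor of optimal matching in a minimax sense in every metric space.

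*Keywords:* Causal inference; Design sensitivity; Optimal matching; Randomization inference; Sensitivity analysis; Z-dependence.

## 1 Introduction

### 1.1 Settings where the matched sets are chosen after treatment is seen

To study whether teenage pregnancy causes stunting, Heng, Kang, Small and Fogarty (2021) took 150 children of young mothers from a Kenyan survey. They used optimal matching (Rosenbaum, 1989) to give each child three controls, and compared the Mantel–Haenszel test, an aberrant rank test and an adaptive combination of the two.

Like most methods in the framework of Rosenbaum (2002), these tests start from one premise. Given the matched sets, treatment is allotted independently across sets, with odds that differ within a set by at most a factor $\Gamma$. The framework has no model for the responses, so every guarantee rests on this premise.

The premise can be derived when the sets are fixed in advance. In an observational study they are not. Had treatment fallen on another member of a set, the algorithm might have built different sets, so its output carries information about who was treated. Pashley, Basse and Miratrix (2021) raised this difficulty, and Pimentel and Huang (2024) named it *Z-dependence* and left it open. The closest earlier work is Pimentel and Yu (2024), who found the true conditional distribution after optimal pair matching on a scalar score. That distribution differs from the one on which existing sensitivity analyses are built.

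Other work assumes that the responses are randomly sampled. Li (2024) justifies Rosenbaum's procedure in this way, and Sävje (2022), Guo and Rothenhäusler (2023) and Jin (2026) study the bias left by inexact matches. We keep the responses fixed and ask which designs admit close matches for which the premise is true, and how close those matches can be.

### 1.2 Our contributions

We first show that a sensitivity analysis does not absorb Z-dependence. After optimal matching, all three tests above can have size tending to one at every $\Gamma$, even in a randomized experiment (Theorem 1). Our remedy has two parts.

The first part treats general designs, including pairs, fixed and variable ratios, several control groups and incomplete blocks. We give a polynomial-time *release algorithm* that respects the design and is invariant at every sample size. Theorem 2 bounds its within-set distances and proves a lower bound of the same order for all invariant procedures. Together these locate a threshold in the propensities and give the exact rate at which match quality deteriorates near it.

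The second part treats one treated unit with $m-1$ controls, where the threshold is $1/m$. Theorem 3 compares the release algorithm with optimal matching for each individual configuration of covariates. The loss is a factor that does not depend on the sample size, the dimension or the metric. Proposition 3 shows that the design sensitivity found by Heng et al. for ideal matched sets is attained by the sets the algorithm produces. Proofs are in Appendix A.

## 2 Notation and reviews

### 2.1 Matched designs and matching procedures

There are $N$ units with covariates $x_j$ in a metric space with distance $\rho$. Ties are allowed. Covariates and potential responses are fixed unless stated otherwise. The treatments $Z_j$ take one of $L$ levels and are independent, with propensities $\pi_j(l)=P(Z_j=l)$. For a set $A$ of units, $t(A)\in\mathbb Z^L$ counts the units of $A$ at each level.

A *design* is a finite set $\mathcal B$ of nonzero vectors in $\mathbb Z_{\ge0}^L$, the permitted compositions of a block. Let $m$ be the largest block size. A block of size one is an unmatched unit. Four examples follow.

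- Fixed ratio, listing treated units first: $\{(1,m-1),(0,1)\}$.
- Variable ratio with every control used: $\{(1,k):1\le k<m\}$, with $m\ge3$.
- Two control groups: $\{(1,1,1),(0,1,0),(0,0,1)\}$.
- Three doses in pairs and triples: $\{(1,1,0),(1,0,1),(0,1,1),(1,1,1)\}$.

**Assumption 1 (No divisibility obstruction).** $\mathcal B$ generates $\mathbb Z^L$ as a group.

All four examples satisfy Assumption 1, which we impose throughout. Let $\Sigma$ be the set of nonnegative integer combinations of $\mathcal B$. An assignment is *feasible* if its total count vector lies in $\Sigma$.

A *matching* $M$ is a partition of the units into blocks $S$, each labelled with a composition $b_S\in\mathcal B$. It does not record which member has which level. Let $\mathcal Z(M)$ be the set of assignments with $t(S)=b_S$ for all $S$. A *procedure* gives, for every feasible $z$, a distribution $Q(M\mid z)$ on the matchings with $z\in\mathcal Z(M)$. It may use the covariates. Define
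$$\operatorname{cost}(M)=\sum_{S\in M}\operatorname{diam}(S),$$
and let OPT be the least cost compatible with $Z$. Both are set to zero when $Z$ is infeasible. In the fixed-ratio design, the usual sum of treated–control distances lies between the cost and $m-1$ times the cost.

### 2.2 Randomization inference and sensitivity analysis after matching

Inference for matched studies uses the distribution
$$P(Z=z\mid M)=\prod_{S\in M}\frac{\prod_{j\in S}\pi_j(z_j)}{\sum_{z'}\prod_{j\in S}\pi_j(z'_j)},\qquad z\in\mathcal Z(M),\tag{1}$$
where $z'$ runs over the arrangements of $b_S$ within $S$. Call a procedure *invariant* if, for every $M$, $Q(M\mid z)$ is the same for all $z\in\mathcal Z(M)$.

**Proposition 1.** (a) Invariance implies (1) for all propensities. If (1) holds for one choice of strictly positive propensities, the procedure is invariant.

(b) In the fixed-ratio design, if $mI\le N<2^I$ for some $I$, no deterministic procedure is invariant.

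For a binary treatment, write $\pi_j$ for the probability of being treated. Rosenbaum's model is $\operatorname{logit}\pi_j=\theta(x_j)+u_j\log\Gamma$, with unobserved $u_j\in[0,1]$. Suppose $\theta$ is $\kappa$-Lipschitz and the design is fixed-ratio. Under (1), the sets are independent and the treatment probabilities within $S$ differ by at most the factor
$$\Gamma_S=\Gamma\exp\{\kappa\operatorname{diam}(S)\}.$$
So after an invariant procedure, any test with level $\alpha$ for fixed sets and parameters $\Gamma_S$ has level $\alpha$ given $M$, for every $N$. The total allowance for inexact matches is $\sum_S\log(\Gamma_S/\Gamma)=\kappa\operatorname{cost}(M)$. This is why we seek invariant procedures of small cost.

## 3 The traditional approach: optimal matching

Call a fixed-ratio procedure *thrifty* if no unmatched control is ever strictly closer to a treated unit than one of that unit's own controls. Greedy nearest-neighbor matching is thrifty. So is optimal matching for the sum of any strictly increasing function of the treated–control distances.

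**Theorem 1 (No value of $\Gamma$ protects optimal matching).** Fix $m\ge2$ and $0<p<1/m$. Let the $x_j$ be independent and uniform on $[0,1]$, and treat each unit independently with probability $p$. There are responses, determined by the covariates and unaffected by treatment, with the following property. After any thrifty procedure, for every fixed $\Gamma\ge1$ and $\alpha\in(0,1/2)$, the level-$\alpha$ sensitivity analyses using the Mantel–Haenszel test, the aberrant rank test and the adaptive test of Heng et al. (2021) all reject with probability tending to one.

There is no confounding here, measured or hidden. The aberrant responses belong to units lying in gaps between their neighbors. Such units enter the study whenever they are treated, but almost never as controls. The example is adversarial, but a design-based test promises its level for every fixed response vector.

## 4 A new, general approach to invariant matching

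### 4.1 Motivation and previous methods

Matching uniformly at random is invariant but ignores the covariates. Matching at random within strata fixed in advance, in the spirit of Iacus, King and Porro (2019), works as long as every stratum is feasible. This requires strata large enough for the unknown propensities, and it offers no remedy when one stratum runs short of controls. Merging the deficient strata does not help, because the merger itself reveals where the treated units are.

We instead start from a random matching and undo it gradually. Each decision to undo a block is made without looking at the arrangement of treatments inside that block. The idea of deciding from masked data is borrowed from Barber and Candès (2015) and Lei and Fithian (2018).

### 4.2 The release algorithm

Fix a binary tree whose leaves are the units, built from the covariates alone. Identify each node with its set of leaves. Also fix a rule that writes each $t\in\Sigma$ as $\sum_bn_bb$ with $\min_bn_b$ as large as possible.

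**Algorithm 1 (The release algorithm).** Start at the root, with all units in its *pool*. At a leaf, output the pooled unit, if there is one, as unmatched. At an internal node with pool $P$:

1. Write $t(P)=\sum_bn_bb$ by the fixed rule. Draw uniformly an ordered list of disjoint blocks covering $P$, with $n_b$ blocks of composition $b$.
2. *Release* every block that lies within one child. Releasing a block puts each of its units into the pool of the child containing it.
3. Examine the remaining blocks in list order. A block is *safe* if releasing it would leave the count vectors of both children's pools in $\Sigma$, however its composition were arranged among its units. Release blocks until the first one that is not safe. *Keep* that block and all remaining ones.
4. Output the kept blocks and continue at both children.

**Proposition 2.** For every design and every tree, Algorithm 1 returns a matching for every feasible assignment and is invariant. For a fixed design it runs in polynomial time.

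### 4.3 The smallest distance attainable by an invariant procedure

Let $\mathcal C$ be the convex cone generated by $\mathcal B$. Define the *margin* of $y\in\mathbb R^L$ by
$$\operatorname{mar}(y)=\min\{w\cdot y:\ \|w\|_\infty=1,\ w\cdot b\ge0\text{ for all }b\in\mathcal B\}.$$
It is positive in the interior of $\mathcal C$, zero on its boundary and negative outside. In the fixed-ratio design, a treatment probability $p\le1/m$ has margin $\min\{p,(1-mp)/(m-1)\}$. If all units share a fixed propensity vector of negative margin, then with probability tending to one no matching exists.

We use two trees, each made by ordering the units and halving repeatedly. The *curve tree* orders points of $[0,1]^d$ along a space-filling curve that is Hölder of order $1/d$ (Milne, 1980). The *tour tree* uses the depth-first order of a minimum spanning tree, whose total length we denote by $\Lambda$.

**Theorem 2 (The rate for every design).** Fix a design, a dimension $d$ and $\epsilon>0$. Suppose $\pi_j(l)\ge\epsilon$ for all $j$ and $l$. The positive constants $C,c,\eta_1,N_1$ below depend only on $\mathcal B$, $d$ and $\epsilon$.

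(a) Suppose $\operatorname{mar}(\pi_j)\ge\eta\ge0$ for all $j$. For any covariates in $[0,1]^d$, Algorithm 1 with the curve tree satisfies
$$N^{-1}E\operatorname{cost}(M)\le C\min\{1,(\eta^2N)^{-1/d}\}.$$
In any metric space, if $\eta>0$, Algorithm 1 with the tour tree satisfies $E\operatorname{cost}(M)\le C\eta^{-2}\Lambda$.

(b) Let the covariates be the grid $\{1/K,\dots,1\}^d$, with $N=K^d\ge N_1$. Let all units share any propensity vector of margin $\eta\in[0,\eta_1]$. Every invariant procedure satisfies
$$N^{-1}E\operatorname{cost}(M)\ge c\min\{1,(\eta^2N)^{-1/d}\}.$$

(c) If all units share a fixed propensity vector of margin zero, then $N^{-1}E\,\mathrm{OPT}\to0$ for any covariates in $[0,1]^d$.

Thus, along a sequence of small margins, invariant procedures can have vanishing average distance on the grid exactly when $\eta\sqrt N\to\infty$. Part (c) shows that the obstacle is invariance itself, since optimal matching still succeeds at $\eta=0$.

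The reason is a square law. An unrestricted procedure can cover a local shortage of $D$ units with about $D$ blocks that reach outside the region. An invariant procedure must let the shortage arise by chance from the arrangements within those blocks, and this takes about $D^2$ blocks.

## 5 Fixed-ratio matching and its comparison with the traditional approach

### 5.1 Comparison via the total distance

Theorem 2 is sharp in the worst case over covariates. For data with ties or tight clusters, optimal matching can do far better than that rate. In the fixed-ratio design the release algorithm keeps pace with it. Write $E_\pi$ for expectation under the propensities $\pi_j$, and $E_p$ for expectation when all of them equal $p$.

**Theorem 3 (Comparison in every metric space).** Consider the fixed-ratio design with $N\ge m\ge2$. Let $0<p<1/m$ and $\delta=1-mp$. The positive constants $C_m,c_m$ depend only on $m$.

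(a) For any covariates in any metric space there is a tree, computed in polynomial time from the distances alone, for which Algorithm 1 satisfies
$$\sup_{\pi:\ \max_j\pi_j\le p}E_\pi\operatorname{cost}(M)\le C_m\,\delta^{-7}\,E_p\,\mathrm{OPT}.$$

(b) For all sufficiently small $\delta$ there are covariates for which every invariant procedure satisfies $E_p\operatorname{cost}(M)\ge c_m\delta^{-1}E_p\,\mathrm{OPT}>0$.

Every procedure, invariant or not, has worst-case expected cost at least $E_p\,\mathrm{OPT}$. So (a) is minimax optimality up to a constant, for each configuration of covariates. Part (b) shows that the constant must diverge at the threshold.

The benchmark cannot be replaced by $E_\pi\,\mathrm{OPT}$. Take $N-1$ tied units of propensity $p$ and one outlier of propensity zero, with $N$ not divisible by $m$. Optimal matching never uses the outlier. An invariant procedure must match the outlier when it is treated, so it must sometimes use it as a control.

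### 5.2 Comparison via the design sensitivity

The design sensitivity is the value of $\Gamma$ at which the limiting power of a sensitivity analysis drops from one to zero (Rosenbaum, 2004). Heng et al. (2021) computed it for the aberrant rank test, assuming independent and identically distributed matched sets. Their formula also describes the output of Algorithm 1.

Suppose now that covariates, treatments and observed responses $(x_j,Z_j,R_j)$ are independent and identically distributed, with $x_j$ in a compact metric space. Assume that $P(Z=1)>0$, that $P(Z=1\mid x)\le p<1/m$, and that the law of a control's response given $x$ is continuous in total variation. An *ideal set* $(R_1,\dots,R_m)$ consists of a random treated unit and $m-1$ independent controls drawn at that unit's covariate value. Assume its marginal distributions are continuous.

Responses of at least $r_0$ are aberrant. An aberrant response is scored by its rank among the aberrant responses in the matched sets, and all others score zero. Put $G(v)=m^{-1}\sum_jP(r_0\le R_j\le v)$. With $R_{(1)}\le\dots\le R_{(m)}$ the ordered responses, put
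$$\varphi(\Gamma)=E\max_{1\le k<m}\frac{\sum_{j\le k}G(R_{(j)})+\Gamma\sum_{j>k}G(R_{(j)})}{k+\Gamma(m-k)}.$$

**Proposition 3.** Match by Algorithm 1 with the tree of Theorem 3. Apply the aberrant rank test with parameters $\Gamma_S$, for any fixed $\kappa\ge0$. The power tends to one if $\varphi(\Gamma)<EG(R_1)$, and to zero if $\varphi(\Gamma)>EG(R_1)$.

The equation $\varphi(\Gamma)=EG(R_1)$ is the one in Theorem 1 of Heng et al. Invariance therefore costs nothing in design sensitivity.

## 6 Discussion

We have identified the designs and propensities for which close matching is compatible with the distribution on which matched inference is based. When the margin is positive, existing tests can be used unchanged after a different matching step. When it is zero, no choice of algorithm gives both closeness and invariance.

Several limitations remain. The constants are not optimized, and we report no numerical study. The true order of the factor in Theorem 3 lies between $\delta^{-1}$ and $\delta^{-7}$, and we have the comparison for each configuration only in the fixed-ratio design. The tree may not depend on the treatments, so an estimated propensity score must come from other data, and balance constraints are not covered. The finite-sample guarantee needs a bound $\kappa$ or knowledge of $\theta$. Finally, randomization is unavoidable by Proposition 1(b), so the random seed should be fixed in the study protocol.

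## References

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Annals of Statistics* **43** 2055–2085.

Goemans, M. X. and Williamson, D. P. (1995). A general approximation technique for constrained forest problems. *SIAM Journal on Computing* **24** 296–317.

Guo, K. and Rothenhäusler, D. (2023). On the statistical role of inexact matching in observational studies. *Biometrika* **110** 631–644.

Heng, S., Kang, H., Small, D. S. and Fogarty, C. B. (2021). Increasing power for observational studies of aberrant response: An adaptive approach. *Journal of the Royal Statistical Society, Series B* **83** 482–504. arXiv:1907.06770.

Iacus, S. M., King, G. and Porro, G. (2019). A theory of statistical inference for matching methods in causal research. *Political Analysis* **27** 46–68.

Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

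Khovanskii, A. G. (1992). Newton polyhedron, Hilbert polynomial, and sums of finite sets. *Functional Analysis and Its Applications* **26** 276–281.

Lei, L. and Fithian, W. (2018). AdaPT: An interactive procedure for multiple testing with side information. *Journal of the Royal Statistical Society, Series B* **80** 649–679.

Li, X. (2024). Sensitivity analysis for observational studies with flexible matched designs. arXiv:2411.10623.

Milne, S. C. (1980). Peano curves and smoothness of functions. *Advances in Mathematics* **35** 129–157.

Pashley, N. E., Basse, G. W. and Miratrix, L. W. (2021). Conditional as-if analyses in randomized experiments. *Journal of Causal Inference* **9** 264–284.

Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. *Journal of the Royal Statistical Society, Series B* **86**. arXiv:2207.05019.

Pimentel, S. D. and Yu, R. (2024). Re-evaluating the impact of hormone replacement therapy on heart disease using match-adaptive randomization inference. arXiv:2403.01330.

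Rosenbaum, P. R. (1989). Optimal matching for observational studies. *Journal of the American Statistical Association* **84** 1024–1032.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. *Biometrika* **91** 153–164.

Sävje, F. (2022). On the inconsistency of matching without replacement. *Biometrika* **109** 551–558.

Serfling, R. J. (1974). Probability inequalities for the sum in sampling without replacement. *Annals of Statistics* **2** 39–48.

## Appendix A: Proofs

For a set $A$ of units, $X(A)$ denotes the number of blocks of $M$ that are *split* by $A$, meaning that they meet both $A$ and its complement. It is zero when $Z$ is infeasible.

### Proof of Proposition 1

For $z\in\mathcal Z(M)$ we have $P(M,Z=z)=Q(M\mid z)\prod_j\pi_j(z_j)$. Since $\mathcal Z(M)$ is a product over blocks, (1) says that this is proportional to $\prod_j\pi_j(z_j)$. This gives (a).

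A deterministic invariant procedure would partition the $\binom NI$ assignments with $I$ treated units into classes $\mathcal Z(M)$ of size $m^I$. Then $r^I$ divides $\binom NI$ for a prime $r$ dividing $m$. By Legendre's formula, every prime power dividing $\binom NI$ is at most $N$. Hence $2^I\le N$, which gives (b). ∎

### Proof of Theorem 1

Label the units so that $x_1<\dots<x_N$, and let $s=\lfloor(\log N)/4\rfloor$. Call $j\in(s,N-s]$ *isolated* if
$$x_j-x_{j-1}>x_{j-1}-x_{j-s}\quad\text{and}\quad x_{j+1}-x_j>x_{j+s}-x_{j+1}.$$
The spacings are proportional to independent exponential variables. So this event has probability $4^{1-s}$, and the events for indices spaced $2s$ apart are independent. Since $4^{-s}N/s\to\infty$, the number $n$ of isolated units tends to infinity in probability. Give all isolated units one common aberrant response, and give all others a non-aberrant response.

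Condition on the covariates. The assignment is feasible with probability tending to one. Under a thrifty procedure, no unmatched unit lies between a treated unit and one of its controls. Hence each maximal run of consecutive matched units is a union of matched sets, and a fraction $1/m$ of it is treated.

Suppose an isolated $j$ is a control for a treated unit on its left. Then each of $j-s,\dots,j-1$ is strictly closer than $j$ to that treated unit, so all of them are matched. The right side is symmetric. In either case, $j$ lies in an interval of at least $s$ units of which a fraction $1/m$ is treated. By Hoeffding's inequality this has probability at most
$$\sum_{k\ge s}k\exp\{-2k(1/m-p)^2\}\to0.$$
So the number $T'$ of isolated units used as controls is $o_P(n)$. The Mantel–Haenszel statistic $T$ is the number of isolated treated units, and $T/n\to p$.

At most $T'$ sets contain an aberrant control, and at most $T$ other sets contain an aberrant response, one each. For every $u$, the distribution assumed by the sensitivity analysis therefore has mean at most $aT+T'$, where $a=\Gamma/(\Gamma+m-1)<1$. Its variance is at most $T+T'$. The standardized deviate is at least
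$$\{(1-a)T-T'\}/\sqrt{T+T'}\to\infty,$$
uniformly in $u$. The worst-case p-value tends to zero under the normal approximation, and also exactly, by Chebyshev's inequality.

The aberrant rank scores are a multiple of the Mantel–Haenszel scores, so they give the same deviate. The adaptive test compares the worst case of the larger deviate with a critical value of at most $\Phi^{-1}(1-\alpha/2)$, so it also rejects. ∎

### Proof of Proposition 2

After Step 2 each child's pool is a union of blocks, so its count vector lies in $\Sigma$. Step 3 preserves this property. Hence the algorithm is well defined, and a unit that reaches a leaf is a permitted block of size one. Membership in $\Sigma$ and the fixed rule are integer programs of fixed dimension with values at most $N$, so the running time is polynomial.

Fix $M$ and $z,z'\in\mathcal Z(M)$. Let $M_v$ consist of the blocks whose smallest containing node is $v$, and let $P_v$ be the union of the blocks contained in $v$. The output is $M$ exactly when the algorithm keeps $M_v$ at every internal node $v$, and in that case the pool at $v$ is $P_v$. So $Q(M\mid z)$ is the product over $v$ of the probability that Steps 1–3, run on $P_v$, keep exactly $M_v$. We show that each factor is the same for $z$ and $z'$.

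Let $A$ and $B$ be the children of $v$. The assignments $z$ and $z'$ have the same count vectors on $P_A$, on $P_B$ and on each block of $M_v$. So some permutation $g$ of $P_v$ carries $z$ to $z'$ and maps each of these sets onto itself. It gives a bijection from the equally likely lists under $z$ to those under $z'$.

Take a list for which exactly $M_v$ is kept under $z$. Its other blocks lie in $P_A\cup P_B$. Their images under $g$ have the same count vectors within each child, and the blocks of $M_v$ are mapped to themselves. Safety of a block depends only on its composition, the number of its units in each child, and the count vectors released so far. So the image list leads to the same decisions under $z'$, and exactly $M_v$ is kept. Applying the same argument to $g^{-1}$ shows that the two probabilities are equal. ∎

### Proof of Theorem 2

The margin is a minimum of linear functions. It is therefore superadditive, positively homogeneous and 1-Lipschitz in $\|\cdot\|_1$. Put $\beta=\sum_{b\in\mathcal B}b$. Since $\mathcal B$ spans $\mathbb R^L$, $\operatorname{mar}(\beta)>0$. In this subsection, constants depend only on $\mathcal B$, $d$ and $\epsilon$. The first lemma is standard (Khovanskii, 1992).

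**Lemma 1.** There is a constant $\tau$ such that, for each integer $h\ge0$, every $y\in\mathbb Z^L$ with $\operatorname{mar}(y)\ge\tau+h\|\beta\|_1$ equals $\sum_bn_bb$ for some integers $n_b\ge h$.

*Proof.* The set $\{\sum_b\lambda_bb:0\le\lambda_b\le1\}$ contains finitely many integer points. By Assumption 1, there is an integer $k\ge0$ such that each is an integer combination of $\mathcal B$ with coefficients at least $-k$. Take $\tau=k\|\beta\|_1$. Then $y-(k+h)\beta$ has nonnegative margin, so it equals $\sum_b\lambda_bb$ with $\lambda_b\ge0$. The sum $\sum_b(\lambda_b-\lfloor\lambda_b\rfloor)b$ is one of those integer points. Substituting its representation proves the claim. ∎

**Lemma 2.** Under the conditions of part (a), let $v$ be a node with $n\ge2$ units whose children differ in size by at most one. The probability that the pool at $v$ is all of $v$ and a block is kept there is at most $Ce^{-c\eta^2n}$.

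*Proof.* We may assume $\eta^2n$ exceeds a large constant. Since $\eta\le1$, so does $\eta n$. The draw at $v$ uses fresh randomness, so it suffices to study Steps 1–3 run on all of $v$. We discard three events, each of probability at most $Ce^{-c\eta^2n}$.

First, by Hoeffding's inequality we may assume $\|t(A)-Et(A)\|_1\le\epsilon\eta|A|/2$ for each child $A$. Then $\operatorname{mar}\{t(A)\}\ge\eta n/6$, and $A$ has at least $\epsilon n/6$ units of each level. By superadditivity and Lemma 1, every multiplicity $n_b$ in Step 1 is at least $c_1\eta n$.

Second, the list can be generated by sampling blocks one at a time without replacement, in any chosen order of compositions, and then shuffling. Begin with $\lfloor c_2\eta n\rfloor$ blocks of each composition, where $c_2\le c_1$ is so small that these use at most $\epsilon n/12$ units. Each of these blocks falls inside a given child with conditional probability at least $(\epsilon/12)^m$. By a Chernoff bound, we may assume that each child contains at least $c_3\eta n$ blocks of each composition. The count vector $y_0$ of its pool after Step 2 then has margin at least $c_3\eta n\operatorname{mar}(\beta)$.

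Third, condition on $Z$ and the unordered blocks. The $J\le n$ remaining blocks are in uniformly random order, and we may assume $J\ge1$. Let $y_h$ be the count vector of the pool of child $A$ if the first $h$ of them are released. Then $y_J=t(A)$, and
$$Ey_h=(1-h/J)\,y_0+(h/J)\,t(A)$$
has margin at least $c_4\eta n$.

If $Y_1,\dots,Y_J$ is a random ordering of numbers in $[0,m]$ with mean $\mu$, then
$$P\Big(\max_h\Big|\sum_{i\le h}Y_i-h\mu\Big|\ge u\Big)\le4e^{-u^2/(4m^2J)}.$$
This follows from Azuma's maximal inequality for the martingale $(\sum_{i\le h}Y_i-h\mu)/(J-h)$, $h\le J/2$, applied to the list and to its reversal (Serfling, 1974). Applying it to each coordinate, we may assume that every $y_h$, for both children, has margin at least $c_4\eta n/2\ge\tau+m$. By Lemma 1, every block is then safe. ∎

**Lemma 3.** Suppose all units share a propensity vector $p$ with coordinates at least $\epsilon$ and margin $\eta\ge0$. There are $n_0$ and $c>0$ such that every invariant procedure satisfies $EX(A)\ge c|A|$ whenever $n_0\le|A|\le\min(\eta^{-2},N/2)$.

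*Proof.* Let $w$ attain the minimum defining $\operatorname{mar}(p)$. By (1), given $M$, the arrangements within blocks are independent and uniform. So $w\cdot t(A)$ has conditional mean
$$\sum_S\frac{|S\cap A|}{|S|}\,w\cdot b_S\ge0.$$
Only split blocks contribute to its conditional variance, each at most $m^2$. Hence
$$m^2EX(A)\ge E\big[\{w\cdot t(A)\}_-^2;\ Z\text{ feasible}\big].\tag{2}$$

Let $n=|A|$, $n'=N-n$, $q=\beta/\|\beta\|_1$ and $a=6/\operatorname{mar}(q)$. Consider the two independent events
$$\|t(A)-np+a\sqrt n\,(q-p)\|_1<\sqrt n,\qquad\|t(A^c)-n'p-2a\sqrt{n'}\,(q-p)\|_1<\sqrt{n'}.$$
For $n\ge n_0$, their probabilities are bounded below uniformly in $p$. Indeed, along any sequence with $p$ convergent, the standardized multinomial counts have a Gaussian limit with full support on the vectors whose coordinates sum to zero.

Enlarge $n_0$ so that $\eta\le n_0^{-1/2}\le\operatorname{mar}(q)/2$. On the first event,
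$$w\cdot t(A)\le n\eta-3\sqrt n+\sqrt n\le-\sqrt n.$$
On both events, the total count vector is within $2\sqrt{n'}$ of $(N-\mu)p+\mu q$, where $\mu=2a\sqrt{n'}-a\sqrt n$. For large $n_0$ we have $a\sqrt{n'}\le\mu\le N$. So the total count vector has margin at least $4\sqrt{n'}\ge\tau$, and $Z$ is feasible by Lemma 1. Now apply (2). ∎

*Proof of part (a).* Each block of size at least two lies within a highest node at which some block is kept. The pool there is the whole node. By Lemma 2,
$$E\operatorname{cost}(M)\le C\sum_{v\text{ internal}}|v|\operatorname{diam}(v)\,e^{-c\eta^2|v|}.$$
There are at most $2^i$ internal nodes at depth $i$. They are disjoint intervals of the ordering, with sizes within a factor two of $N2^{-i}$.

For the tour tree, consecutive distances sum to at most $2\Lambda$, and so do the diameters at each depth. The sum over depths is at most $C\eta^{-2}\Lambda$.

For the curve tree, $\sum\operatorname{diam}(v)^d\le C$ at each depth, so $\sum\operatorname{diam}(v)\le C2^{i(1-1/d)}$ by Hölder's inequality. The total is at most
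$$CN\sum_{i\ge0}2^{-i/d}\exp(-c\eta^2N2^{-i})\le CN\min\{1,(\eta^2N)^{-1/d}\}.$$

*Proof of part (b).* Let $h=\lfloor\min(\eta^{-2/d},K/2)\rfloor$. Choose $\eta_1$ and $N_1$ so that $h^d\ge n_0$. The grid contains at least $N/2^d$ subcubes with $h$ points on a side. By Lemma 3, each splits at least $ch^d$ blocks in expectation.

At most $2dh^{d-1}K\rho(x_j,x_{j'})$ subcubes contain exactly one of two units $j,j'$. So a block $S$ is split by at most $2mdh^{d-1}K\operatorname{diam}(S)$ subcubes. Counting the splits in both ways gives $E\operatorname{cost}(M)\ge cNh/K$, which is the claim.

*Proof of part (c).* Fix $\zeta>0$ and divide the cube into $J$ cells of diameter at most $\zeta$. Let $t$ be the total count vector. With probability tending to one, every cell $A$ has $t(A)\ge\lambda_At$ in each coordinate, where $\lambda_A=(|A|/N-\zeta/J)_+$.

If $t=\sum_bn_bb$, form $\lfloor\lambda_An_b\rfloor$ blocks of composition $b$ inside each cell $A$. The remaining units can be divided into at most $\zeta N+J|\mathcal B|$ permitted blocks. The cost is at most $\zeta N+\sqrt d\,(\zeta N+J|\mathcal B|)$. Since OPT never exceeds $\sqrt d\,N$ and $\zeta$ is arbitrary, the claim follows. ∎

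### Proof of Theorem 3

Now $Z_j=1$ indicates treatment, and constants depend only on $m$. Let $U(A)$ be the number of unmatched units in $A$, and let $D(A)=m\sum_{j\in A}Z_j-|A|$ be its shortage of controls. A pool has count vector in $\Sigma$ exactly when its shortage is at most zero. Call $A$ *tight* if some matched set $S$ of size $m$ satisfies
$$1\le|S\cap A|<m-U(A).$$
For $B_s\sim\operatorname{Bin}(s,p)$, put
$$V(s)=E(mB_s-s)_+^2,\qquad f(s)=P(B_s=\lfloor s/m\rfloor+1).$$

**Lemma 4.** For any invariant procedure, any set $A$ and any propensities $\pi_j\le p$,
$$E_\pi\{X(A);\ A\text{ tight}\}\le25m^2V(|A|).$$

*Proof.* Let $\pi'$ equal $p$ on $A$ and $\pi$ elsewhere. By invariance,
$$P_\pi(M)=Q(M)\prod_{j\text{ unmatched}}(1-\pi_j)\prod_{S:|S|=m}P_\pi(S\text{ has exactly one treated unit}),$$
where $Q(M)$ is the common value of $Q(M\mid z)$. The derivative in $\pi_j$ of the factor for $S\ni j$ is
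$$\prod_{k\in S\setminus j}(1-\pi_k)\cdot\Big(1-\sum_{k\in S\setminus j}\frac{\pi_k}{1-\pi_k}\Big),$$
which is nonnegative when all $\pi_k\le1/m$. A tight $A$ has at most $m-2$ unmatched units. Hence, when $A$ is tight,
$$P_{\pi'}(M)\ge(1-1/m)^{m-2}P_\pi(M)\ge e^{-1}P_\pi(M).$$

Fix such an $M$. For each split set $S$, let $a_S=|S\cap A|$ and let $\xi_S$ indicate that its treated unit lies in $A$. Then
$$D(A)=-U(A)+\sum_{S\text{ split}}(m\xi_S-a_S).$$
Under $\pi'$, given $M$, the $\xi_S$ are independent with means at least $a_S/m$. To bound $E\{D(A)_+^2\mid M\}$ from below, we may lower these means to $a_S/m$.

With probability at least $1/m$, the set witnessing tightness has $\xi_S=1$, and then $D(A)\ge1+Y$. Here $Y$ is a sum of $n=X(A)-1$ independent centered terms, each bounded by $m$ and with variance $a_S(m-a_S)\ge m-1$. Let $\sigma^2=EY^2$. By Jensen's inequality, $E(1+Y)_+^2\ge1$.

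If $\sigma<m$, then $n\le m+1$. If $\sigma\ge m$, then $EY^4\le3\sigma^4+m^2\sigma^2\le4\sigma^4$. Hölder's inequality then gives $EY_+=E|Y|/2\ge\sigma/4$, so $EY_+^2\ge n/16$. In both cases $E(1+Y)_+^2\ge(n+1)/(9m)$. Therefore
$$X(A)\le9m^2E_{\pi'}\{D(A)_+^2\mid M\}.$$
Multiply by $P_\pi(M)\le eP_{\pi'}(M)$ and sum over $M$. Under $\pi'$, $D(A)$ is distributed as $mB_{|A|}-|A|$, and $9e<25$. ∎

**Lemma 5.** For $1\le s\le s'$, $V(s')\le C\delta^{-3}\exp\{-\delta^2(s'-s)/(2m)\}f(s)$.

*Proof.* Beyond $s/m$, successive probabilities of $B_s$ have ratio at most $\omega=(m-1)p/(1-p)\le1-\delta$. So
$$V(s)\le m^2f(s)\sum_{i\ge0}(i+1)^2\omega^i\le2m^2\delta^{-3}f(s).$$

Let $f^*$ be the function $f$ at $p=1/m$. It is positive, and $\sqrt s\,f^*(s)$ has a positive limit by the local limit theorem. Hence $f^*(s')\le Cf^*(s)$. With $k=\lfloor s/m\rfloor+1$ and $r=1+\delta/(m-1)$, we have $f(s)=f^*(s)(1-\delta)^kr^{s-k}$.

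Put $h=\lfloor s'/m\rfloor-\lfloor s/m\rfloor$, so that $s'-s\le mh+m-1$. Then
$$f(s')/f(s)\le C(1-\delta)^hr^{(m-1)(h+1)}\le Ce\{(1-\delta)e^\delta\}^h\le Ce\cdot e^{-\delta^2h/2}.$$
Since $h\ge(s'-s)/m-1$, the lemma follows. ∎

Let $\mathcal H(r)$ be the set of components of the graph that joins units at distance at most $r$. For $s\le N/2$, define
$$\nu_s=\int_0^\infty\#\{H\in\mathcal H(r):|H|=s\}\,dr,$$
and put $\nu_s=0$ for larger $s$. The next bound is of the kind used by Goemans and Williamson (1995).

**Lemma 6.** $E_p\,\mathrm{OPT}\ge c\sum_sf(s)\nu_s$.

*Proof.* If $H\in\mathcal H(r)$ has $D(H)>0$, then in any matching some treated unit of $H$ belongs to a set that leaves $H$. That set has diameter greater than $r$, and different components give different sets. Integrating over $r$, it suffices to show that $P_p\{D(H)>0,\ Z\text{ feasible}\}\ge cf(s)$ whenever $|H|=s\le N/2$.

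With probability $f(s)$, $H$ has $\lfloor s/m\rfloor+1$ treated units. The assignment is then feasible if the other $n=N-s$ units include at most $g=\lfloor N/m\rfloor-\lfloor s/m\rfloor-1$ treated units. Clearly $g\ge\lfloor n/m\rfloor-1$. Also $g\ge0$: this follows from $N\ge m$ if $s<m$, and from $n\ge s$ otherwise. Finally,
$$P\{\operatorname{Bin}(n,1/m)\le\max(0,\lfloor n/m\rfloor-1)\}$$
is positive for each $n$ and tends to $1/2$, and lowering $1/m$ to $p$ only increases it. ∎

**Lemma 7.** One can build in polynomial time a binary tree whose internal nodes are assigned stages $k=1,\dots,N-1$, such that both children of a node of stage $k$ have at least $k$ units, and
$$\sum_{v\text{ of stage }k}\operatorname{diam}(v)\le6\sum_{s\le k}(k-s+1)\nu_s.$$

*Proof.* Run Kruskal's algorithm for the minimum spanning tree. For each edge $e$ it adds, let $s(e)\le N/2$ be the size of the smaller of the two components joined. Let $F_k$ be the forest of edges with $s(e)\le k$, and let $W_k$ be its length. We need two facts.

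First, for $k<N$, every component $H$ of $F_k$ has more than $k$ units. Otherwise, consider the first added edge $e$ that leaves $H$. When it is added, the current component of its endpoint in $H$ lies within $H$. So $s(e)\le k$ and $e\in F_k$, a contradiction.

Second, $W_k\le\sum_{s\le k}\nu_s$. Once all edges of length at most $r$ are processed, the components are $\mathcal H(r)$. Each later edge of $F_k$ reduces the number of components of size at most $\min(k,N/2)$, and no edge increases it. So the number of edges of $F_k$ longer than $r$ is at most the number of such components in $\mathcal H(r)$. Integrating over $r$ gives the bound.

Now build the tree by merging clusters, starting from singletons. At the start of stage $k$, every cluster has at least $k$ units and lies within one component of $F_k$. In each component, choose one unit from every cluster of size exactly $k$. List these units in depth-first order, and merge their clusters in consecutive pairs. If one cluster is left over, merge it with any other current cluster in that component. One exists by the first fact. Every cluster now has more than $k$ units, so the process ends with a single cluster.

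Assign to each merge a *link*, the distance between one unit from each side, using the chosen units for the pairs. The links of the pairs at stage $k$ total at most $2W_k$, and those of the leftovers total at most $W_k$. The diameter of a node is at most the sum of the links in its subtree. Each link lies in the subtrees of at most two nodes of stage $k$. So the diameters at stage $k$ total at most $6\sum_{i\le k}W_i$, and the second fact completes the proof. ∎

*Proof of part (a).* Run Algorithm 1 on this tree. Suppose some set is kept at $v$, and let $S$ be the first one. Since $S$ is not safe, some child $A$ has a pool $P$ with $D(P)+m-|S\cap A|>0$. Nothing more is released, so $P$ is the final pool of $A$. Its treated units are matched within $P$, and the other units of $A$ are already matched. Thus $U(A)=-D(P)$, and $A$ is tight.

Every set kept at $v$ is split by $A$. So the number kept at $v$ is at most the sum, over its two children $A$, of $X(A)1\{A\text{ tight}\}$. By Lemmas 4, 7 and 5,
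$$\begin{aligned}E_\pi\operatorname{cost}(M)&\le C\sum_k\max_{s'\ge k}V(s')\sum_{s\le k}(k-s+1)\nu_s\\&\le C\delta^{-3}\sum_sf(s)\nu_s\sum_{i\ge0}(i+1)e^{-\delta^2i/(2m)}\\&\le C\delta^{-7}\sum_sf(s)\nu_s.\end{aligned}\tag{3}$$
Lemma 6 completes the proof.

*Proof of part (b).* Take two groups $A$ and $B$, each of $n=\lfloor\delta^{-2}\rfloor$ tied units, at distance one from each other. The cost is $X(A)$. The margin lies in $[0,\delta]$, so Lemma 3 with $\epsilon=1/(2m)$ gives $E_p\operatorname{cost}(M)\ge cn$ for small $\delta$.

If $Z$ is feasible, at most one group has a positive shortage $D$. Matching as many units as possible within the groups leaves $\lceil D/(m-1)\rceil\le D$ sets that cross. Since $E_pD(A)\le0$,
$$E_p\,\mathrm{OPT}\le2E_pD(A)_+\le2\{\operatorname{var}D(A)\}^{1/2}\le2\sqrt{mn}.$$
The left side is positive by Lemma 6, and the ratio is at least $c\sqrt n\ge c'/\delta$. ∎

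### Proof of Proposition 3

Since $\Lambda=\int_0^\infty\{|\mathcal H(r)|-1\}\,dr$, we have $\sum_s\nu_s\le2\Lambda$. Covering the compact space by finitely many small balls shows that $\Lambda=o(N)$. The number $I$ of matched sets is of order $N$, so (3) gives $\operatorname{cost}(M)=o_P(I)$.

Given the covariates, the treatments and $M$, the responses are independent. Couple each matched control's response maximally with a draw from the control distribution at the covariate value of its treated unit. Given $Z$, the modified sets are independent ideal sets. By uniform continuity and the bound on the cost, the number $J$ of sets that change is $o_P(I)$.

Divide the scores by $mI$, so that they lie in $[0,1]$. Scores in the unchanged sets move by at most $J/I$. Hence the statistic and its worst-case expectation each move by at most $2J$. Replacing $\Gamma_S$ by $\Gamma$ changes the worst-case expectation by at most $\kappa\operatorname{cost}(M)/4$, because the derivative of a set's expectation in $\log\Gamma$ is a covariance of two $[0,1]$-valued variables.

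For ideal sets, the scaled scores converge uniformly to $G$ by the Glivenko–Cantelli theorem, as in Heng et al. (2021). By the law of large numbers, the numerator of the standardized deviate is
$$I\{EG(R_1)-\varphi(\Gamma)\}+o_P(I).$$
Its denominator is at most $\sqrt I$, so the deviate tends to $+\infty$ or $-\infty$ according to the sign of $EG(R_1)-\varphi(\Gamma)$. ∎
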